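\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sU}{\mathcal U}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}

\title{Geometric algebras of Gelfand--Kirillov dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the group of roots of unity of $\ell$-power order, acting on the punctured affine line. We study subrings of a crossed product of $\kk[x^{\pm1}]$ by $G$ that are defined by vanishing conditions along the orbits. We determine exactly when these rings are noetherian and compute their Krull dimension. For every nonzero countable ordinal $\alpha$, we obtain a simple noetherian domain of Gelfand--Kirillov dimension $1$ and Krull dimension $\alpha$. Thus the Krull dimension of a noetherian algebra is not bounded by its GK-dimension, and GK-dimension need not be finitely partitive over a noetherian algebra of finite GK-dimension. Both failures occur among Auslander regular algebras. The examples are not finitely generated.
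\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

Krull dimension and Gelfand--Kirillov dimension are the two standard measures of the size of a noetherian algebra $A$, and the second is the usual tool for estimating the first. This paper concerns two general questions about that estimate.
\begin{itemize}
\item[(A)] Is $\Kdim A\le\GKdim A$ for every noetherian algebra $A$?
\item[(B)] If $A$ is noetherian and $\GKdim A<\infty$, is GK-dimension {\em finitely partitive}? That is, given a finitely generated module $M\neq0$, is there a bound on the lengths of chains $M=M_0\supset M_1\supset\cdots\supset M_n$ in which every factor has the same GK-dimension as $M$?
\end{itemize}
The classical Krull dimension of a noetherian algebra is at most its GK-dimension \cite[Chapter~3]{KL}, so (A) has a positive answer for PI algebras. The inequality also holds whenever GK-dimension is integer valued and finitely partitive \cite[8.3.18]{MR}. This covers Weyl algebras, enveloping algebras of finite-dimensional Lie algebras, and other algebras with a good theory of multiplicity. Rogalski \cite[Sections~1--2]{Rog} records that no counterexample to (B) was known, and raises the possibility that finite partitivity holds for all noetherian algebras. To our knowledge both questions have remained open. We show that both have negative answers, already for simple domains of GK-dimension $1$.

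We begin with the ambient ring. Fix an odd prime $\ell$ and a field $\kk$ of characteristic different from $\ell$ that contains the group $G$ of all $\ell$-power roots of unity. Fix also $\lambda\in\kk$ that is neither an $\ell$-th power nor a root of unity. Two choices will be used:
\begin{equation}\label{fields}
\kk=\QQ(G),\ \ell=3,\ \lambda=2;\qquad\qquad \kk=\overline K(s),\ \lambda=s,
\end{equation}
where $K$ is any field and $s$ is an indeterminate. (The number $2$ is not a cube in any abelian extension of $\QQ$.) By Kummer theory, the field $E=\bigcup_n\kk(\lambda^{1/\ell^n})$ has a $\kk$-automorphism $\sigma$ and a $\kk$-basis $\{u_g\}_{g\in G}$ with $u_1=1$ and $\sigma(u_g)=g^{-1}u_g$. Put $C:=\kk[x^{\pm1}]$ and
\[ S:=E[x^{\pm1};\sigma]=\bigoplus_{g\in G}Cu_g .\]
Then $S$ is a principal left and right ideal domain. We have $u_gu_h\in\kk^*u_{gh}$, and $u_gf=f^gu_g$ for $f\in C$, where $f^g(x):=f(gx)$.

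\begin{defn}\label{def-data}
{\em Orbit data} is a function $d$ that assigns $d(p,q)\in\NN=\{0,1,\dots\}$ to each pair of points $p,q\in\kk^*$ in the same $G$-orbit, such that:
\begin{itemize}
\item $d(p,p)=0$;
\item $d(p,r)\le d(p,q)+d(q,r)$; and
\item for each $g\in G$, we have $d(p,gp)=0$ for all but finitely many $p\in\kk^*$.
\end{itemize}
The {\em transpose} of $d$ is the orbit data $d^{op}(p,q):=d(q,p)$.
\end{defn}

Given orbit data $d$, set
\[ f_g:=\prod_{p\in\kk^*}(x-p)^{d(p,gp)},\qquad T(d):=\bigoplus_{g\in G}Cf_gu_g\ \subseteq\ S.\]
The triangle inequality says that the ideals $I_g=Cf_g$ satisfy $I_gI_h^g\subseteq I_{gh}$, so $T(d)$ is a subring of $S$.

The construction is modeled on the geometric algebras of Sierra \cite{Sie}, which in turn extend the na\"ive blowups of Keeler, Rogalski and Stafford \cite{KRS}; for curves, see Artin and Stafford \cite{AS}. In \cite{Sie}, a subring of a twisted ring is cut out by a submultiplicative family of ideal sheaves placed along orbits. A nonzero one-sided ideal determines a proper subscheme, which by critical density meets each relevant orbit finitely often, and the noetherian property is then settled by computing stalks along those orbits. We use this method with the infinite cyclic group replaced by $G$. Because $G$ is locally finite, it contributes nothing to growth. Its orbits are nevertheless critically dense, and they carry many functions that each group element changes in only finitely many places. (This is the familiar fact that a countably infinite locally finite group has infinitely many ends; compare \cite{Holt}.) These functions supply a large stock of orbit data.

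There are two other antecedents. Stafford and Warfield \cite{SW} built hereditary noetherian rings by imposing infinitely many local conditions, using division rings that are directed unions of centrally finite ones; Shaul \cite{Sha} has recently used a variant of their construction. Also, along one orbit $d$ is the exponent matrix of an infinite version of a tiled order \cite{Jat}.

The condition that takes the place of Sierra's transversality is combinatorial.

\begin{defn}\label{def-adm}
Let $d$ be orbit data and let $p\in\kk^*$. Preorder the orbit $Gp$ by
\[ q\le_p r\iff d(p,q)+d(q,r)=d(p,r).\]
We call $d$ {\em admissible} if $\le_p$ is a well-quasi-order for every $p$. In that case $\delta_p$ denotes the deviation of the lattice of up-sets of $(Gp,\le_p)$.
\end{defn}

These order-theoretic terms are recalled in Section~\ref{ORDERS}.

\begin{theorem}\label{ithm-noeth}
Let $d$ be orbit data. Then $T(d)$ is a domain of GK-dimension $1$ over $\kk$. It is right noetherian if and only if $d$ is admissible, and its right Krull dimension is then $\sup_p(\delta_p+1)$. The same statements hold on the left, with $d^{op}$ in place of $d$.
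\end{theorem}

Suitable choices of data give our main result.

\begin{theorem}\label{ithm-main}
Let $\alpha$ be a nonzero countable ordinal.

$(1)$ There is a simple noetherian domain $T$, with left and right Krull dimension $\alpha$, that is a $\QQ$-algebra of GK-dimension $1$.

$(2)$ For every field $K$, there is a simple noetherian domain $T$, with left and right Krull dimension $\alpha$, that is a $K$-algebra of GK-dimension $2$.

In both cases GK-dimension is exact and integer valued on $T$-modules. If $\alpha\ge2$, it is not finitely partitive.
\end{theorem}

The value $1$ in (1) is the least possible, and so is the value $2$ in (2) when $K$ is algebraically closed; see Proposition~\ref{prop-sharp}. Our algebras are not finitely generated. In GK-dimension $1$ this cannot be avoided, since finitely generated algebras of that dimension are PI \cite{SSW}. We do not settle the restrictions of (A) and (B) to finitely generated algebras.

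Homological regularity does not restore the inequality in (A).

\begin{theorem}\label{ithm-regular}
If $\alpha=n$ is an integer with $n\ge2$, then the algebras in Theorem~\ref{ithm-main} may be chosen to be Auslander regular of global dimension $n$.
\end{theorem}

The paper is arranged as follows. Section~\ref{ORDERS} contains the order theory that we need. In Section~\ref{BASICS} we compute GK-dimensions and give a criterion for simplicity. Theorems~\ref{ithm-noeth}, \ref{ithm-main} and \ref{ithm-regular} are proved in Sections~\ref{NOETHERIAN}, \ref{KRULL} and \ref{REGULAR}, respectively.

\section{Well-quasi-orders}\label{ORDERS}

This section collects facts about ordered sets. The standard material may be found in \cite{Hig} and \cite[Section~6.1]{MR}; the deviation of ordered sets is studied further in \cite{PZ}.

A one-element lattice has {\em deviation} $-1$. For an ordinal $\alpha$, a lattice has deviation at most $\alpha$ if, in every descending chain $a_1\ge a_2\ge\cdots$, all but finitely many of the intervals $[a_{i+1},a_i]$ have deviation less than $\alpha$. A lattice with the ascending chain condition has a deviation. If there is a strictly increasing map $L\to L'$, then the deviation of $L$ is at most that of $L'$. The deviation of a finite product is the maximum of the deviations of the factors. The Krull dimension of a module is the deviation of its lattice of submodules.

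Let $P$ be a preordered set. A subset $U$ is an {\em up-set} if $v\in U$ and $v\le w$ imply $w\in U$; down-sets are defined dually. We write $\sU(P)$ for the lattice of up-sets, ordered by inclusion, and put ${\downarrow}w:=\{v\mid v\le w\}$. The set $P$ is {\em well-quasi-ordered} if $\sU(P)$ has the ascending chain condition. We then write $\delta(P)$ for the deviation of $\sU(P)$.

\begin{lemma}\label{lem-partition}
Let $P=P_1\sqcup\cdots\sqcup P_m$ be a partition of a preordered set, and give each $P_i$ the induced preorder. Then $P$ is well-quasi-ordered if and only if every $P_i$ is, and in that case $\delta(P)=\max_i\delta(P_i)$.
\end{lemma}
\begin{proof}
The map $\sU(P)\to\prod_i\sU(P_i)$ given by $U\mapsto(U\cap P_i)_i$ is strictly increasing. So is the map $\sU(P_i)\to\sU(P)$ that takes $V$ to the up-set it generates, because that up-set meets $P_i$ in $V$.
\end{proof}

\begin{proposition}\label{prop-posets}
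For every countable ordinal $\alpha$ there is a countable well-quasi-ordered poset $P_\alpha$ with a least element, such that every ${\downarrow}w$ is finite and $\delta(P_\alpha)=\alpha$.
\end{proposition}
\begin{proof}
Let $P_0$ be a point. For $\alpha>0$, choose ordinals $\alpha_1\le\alpha_2\le\cdots$ with $\sup_n(\alpha_n+1)=\alpha$. By induction we may take disjoint copies $W_n$ of the posets $P_{\alpha_n}$. Enumerate the set $P:=\bigsqcup_nW_n$ as $w_1,w_2,\dots$, where $w_1$ is the least element of $W_1$. Write $W_{\le n}$ and $W_{>n}$ for the evident unions.

We order $W_{\le n}$ by induction on $n$, keeping every ${\downarrow}w$ finite. For $n\ge2$, let $D_n$ be the down-set of $W_{\le n-1}$ generated by those of $w_1,\dots,w_n$ that lie in $W_{\le n-1}$. It is finite. Keep the given orders on $W_{\le n-1}$ and $W_n$, and declare every element of $D_n$ to be below every element of $W_n$. The resulting relation is transitive because $D_n$ is a down-set. In the limit we get a partial order on $P$ with least element $w_1$, in which every ${\downarrow}w$ is finite and every $W_{>n}$ is an up-set.

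Each $w\in P$ belongs to $D_n$ for all large $n$. Therefore each nonempty up-set contains some $W_{>m}$. The interval $[W_{>m},P]$ of $\sU(P)$ is isomorphic to $\sU(W_{\le m})$. By Lemma~\ref{lem-partition}, it has the ascending chain condition and has deviation $\alpha_m<\alpha$. It follows that $P$ is well-quasi-ordered, and that every interval of $\sU(P)$ with nonempty lower end has deviation less than $\alpha$. Hence $\delta(P)\le\alpha$.

The chain $P\supset W_{>1}\supset W_{>2}\supset\cdots$ has intervals $\sU(W_n)$, of deviation $\alpha_n$. So $\delta(P)>\alpha_n$ for all large $n$, and $\delta(P)\ge\alpha$. Take $P_\alpha:=P$.
\end{proof}

\section{Basic properties of the algebras $T(d)$}\label{BASICS}

Throughout this section and the next, $d$ is orbit data and $T:=T(d)$. Put $t_g:=f_gu_g$. The elements $t_g$ form a basis of $T$ as a left and as a right $C$-module, and multiplication is determined by
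\begin{equation}\label{relations}
t_1=1,\qquad t_gf=f^gt_g\quad(f\in C),\qquad t_gt_h=c_{g,h}t_{gh}.
\end{equation}
Here $c_{g,h}=(u_gu_hu_{gh}^{-1})f_gf_h^gf_{gh}^{-1}$. The order of $f_h^g$ at $p$ is the order of $f_h$ at $gp$, so
\begin{equation}\label{cocycle}
c_{g,h}\in\kk^*\cdot\prod_{p\in\kk^*}(x-p)^{d(p,gp)+d(gp,ghp)-d(p,ghp)}.
\end{equation}
Let $G_n\subset G$ be the subgroup of order $\ell^n$, and put
\[ T_n:=\bigoplus_{g\in G_n}Ct_g,\qquad Z_n:=\kk[x^{\pm\ell^n}].\]
Then $T$ is the increasing union of the subrings $T_n$, and $T_n$ is a finite module over its central subring $Z_n$. All of these rings are domains, being subrings of $S$.

\begin{lemma}\label{lem-meets}
Every nonzero left or right ideal of $T$ contains a nonzero element of $C$. The ring $T$ is an Ore domain, with quotient division ring $Q=\bigoplus_g\kk(x)u_g$.
\end{lemma}
\begin{proof}
A nonzero element $a\in T_n$ is integral over $Z_n$. Since $T_n$ is a domain, an integral equation for $a$ of least degree has nonzero constant term. That term lies in $aT\cap Ta\cap C$. By \eqref{relations}, $C\smallsetminus\{0\}$ is an Ore set in $T$ with localization $Q$, and we have just shown that every nonzero element of $T$ is invertible in $Q$.
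\end{proof}

In particular, a $T$-module is torsion if and only if it is torsion over $C$.

\begin{proposition}\label{prop-GK}
Let $K$ be a subfield of $\kk$ over which $\kk$ has finite transcendence degree $e$. Then $\GKdim_KT=e+1$. A nonzero $T$-module has GK-dimension $e$ over $K$ if it is torsion, and $e+1$ otherwise. Consequently GK-dimension is exact on $T$-modules.
\end{proposition}
\begin{proof}
We use two standard facts \cite[Chapters~4--5]{KL}. The GK-dimension of a commutative domain is its transcendence degree, and an algebra that is a finite module over a subalgebra has the same GK-dimension as that subalgebra. They give $\GKdim_KT_n=\GKdim_KZ_n=e+1$. Every finite subset of $T$ lies in some $T_n$, so $\GKdim_KT=e+1$. A module that is not torsion contains a copy of $T$, and so also has dimension $e+1$.

Let $M\ne0$ be a torsion right module, let $W\subseteq M$ be finite, and let $n\ge0$. Some nonzero element of $C$ kills $W$. As $C$ is integral over $Z_n$, some nonzero $z\in Z_n$ kills $W$. Thus $WT_n$ is a module over $T_n/zT_n$. This algebra is finite-dimensional over $\kk$, so has GK-dimension at most $e$ over $K$. Hence $\GKdim_KM\le e$. Equality holds because $M$ contains a copy of $\kk$. Left modules are treated in the same way.

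Exactness follows, since a module is torsion exactly when a given submodule and the corresponding quotient are both torsion.
\end{proof}

\begin{proposition}\label{prop-simple}
Suppose that for each $p\in\kk^*$ there are infinitely many $q\in Gp$ with $d(p,q)=d(q,p)=0$. Then $T$ is simple.
\end{proposition}
\begin{proof}
Let $J$ be a nonzero ideal. By Lemma~\ref{lem-meets}, $J\cap C=fC$ for some $f\neq0$. For every $g\in G$,
\[ f^gc_{g,g^{-1}}=t_gft_{g^{-1}}\in J\cap C=fC.\]
Suppose that $f$ has a root $p\in\overline{\kk}{}^*$. By \eqref{cocycle}, $c_{g,g^{-1}}(p)\ne0$ for infinitely many $g$: this is the hypothesis if $p\in\kk$, and it holds for all $g$ if $p\notin\kk$. For each such $g$ we get $f(gp)=0$. Since $f$ has only finitely many roots, this is impossible. So $f$ is a unit and $J=T$.
\end{proof}

\section{The noetherian property}\label{NOETHERIAN}

By Lemma~\ref{lem-meets}, the right ideals of $T$ are governed by the modules $T/fT$ with $f\in C$ irreducible. We describe these modules, beginning with rational points.

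\begin{lemma}\label{lem-rational}
Let $p\in\kk^*$. The lattice of submodules of $T/(x-p)T$ is isomorphic to $\sU(Gp,\le_p)$. The lattice of submodules of $T/T(x-p)$ is isomorphic to the corresponding lattice for $d^{op}$.
\end{lemma}
\begin{proof}
We first note that $\le_p$ is transitive. If $q\le_pr\le_pr'$, then
\[ d(p,r')=d(p,q)+d(q,r)+d(r,r')\ge d(p,q)+d(q,r')\ge d(p,r'),\]
so $q\le_pr'$.

For $q=gp$, let $m_q$ be the image of $t_g$ in $T/(x-p)T$. These elements form a $\kk$-basis, and \eqref{relations} gives
\[ m_qf=f(q)m_q\quad(f\in C),\qquad m_qt_h=c_{g,h}(p)\,m_{hq}.\]
The $m_q$ are eigenvectors for $x$ with distinct eigenvalues, so every submodule is spanned by the $m_q$ that it contains. By \eqref{cocycle}, $c_{g,h}(p)\ne0$ if and only if $q\le_phq$. Hence the span of $\{m_q\}_{q\in U}$ is a submodule exactly when $U$ is an up-set.

In $T/T(x-p)$, the image of $t_g$ is an eigenvector for $x$ with eigenvalue $q=g^{-1}p$. Left multiplication by $t_h$ sends it to $c_{h,g}(r)$ times the image of $t_{hg}$, where $r=h^{-1}q$. This scalar is nonzero if and only if $d(r,q)+d(q,p)=d(r,p)$, which is the relation $q\le_pr$ for $d^{op}$. The same argument now applies.
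\end{proof}

\begin{lemma}\label{lem-nonrational}
If $f\in\kk[x]$ is irreducible of degree at least $2$, then $T/fT$ and $T/Tf$ have finite length.
\end{lemma}
\begin{proof}
We treat the right module; the other side is the same. Every polynomial $f_h^g$ splits over $\kk$, so is a unit modulo $f$. In particular the natural map
\[ T/fT=\bigoplus_g(Cf_g/Cff_g)u_g\longrightarrow\bigoplus_g(C/Cf)u_g=S/fS\]
is an isomorphism, and right multiplication by each $f_h$ is injective on $S/fS$.

Let $m\in S/fS$ and $h\in G$. The space $mC$ is finite-dimensional, so $m=m'f_h$ for some $m'\in mC$. Then $mu_h=m't_h\in mT$. Thus every $T$-submodule of $S/fS$ is an $S$-submodule. But $S/fS$ is finite-dimensional over $E$, and so has finite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-noeth}]
The GK-dimension was found in Proposition~\ref{prop-GK}. If $T$ is right noetherian, then $d$ is admissible by Lemma~\ref{lem-rational}.

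Conversely, suppose that $d$ is admissible, and put $\beta:=\sup_p(\delta_p+1)$; note that $\beta\ge1$. Let $J$ be a nonzero right ideal, and use Lemma~\ref{lem-meets} to choose $0\ne f\in J\cap C$. For nonzero $a,b\in T$ we have $aT/abT\cong T/bT$. Factoring $f$ into irreducibles therefore gives a finite filtration of $T/fT$ whose factors are of the kinds described in Lemmas~\ref{lem-rational} and~\ref{lem-nonrational}. So $T/J$ is noetherian, and $\Kdim T/J<\beta$. As this holds for all $J\ne0$, the ring $T$ is right noetherian and $\Kdim T_T\le\beta$.

For each $p$, all factors of the descending chain $\{(x-p)^iT\}_{i\ge0}$ have Krull dimension $\delta_p$. Hence $\Kdim T_T\ge\delta_p+1$, and so $\Kdim T_T=\beta$.

The left-handed statements follow in the same way from the left-handed parts of the lemmas.
\end{proof}

Admissibility only needs to be tested at one point of each orbit.

\begin{lemma}\label{lem-basepoint}
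Let $p'\in Gp$. If $\le_p$ is a well-quasi-order, then so is $\le_{p'}$, and $\delta_{p'}=\delta_p$.
\end{lemma}
\begin{proof}
By the triangle inequality, the function $q\mapsto d(p',q)-d(p,q)$ takes integer values between $-d(p,p')$ and $d(p',p)$. Its level sets form a finite partition of $Gp$, and the preorders $\le_p$ and $\le_{p'}$ agree on each of them. Apply Lemma~\ref{lem-partition}.
\end{proof}

\section{Krull dimension and finite partitivity}\label{KRULL}

We now construct orbit data. The basic observation is that an element of $G_n$ preserves each set $G_j\smallsetminus G_{j-1}$ with $j>n$. The simplest use of it already answers (A) and (B).

\begin{example}\label{ex-basic}
For $p\in G$, let $\ell^{\nu(p)}$ be the order of $p$. Put $d(p,q):=|\nu(p)-\nu(q)|$ for $p,q\in G$, and $d:=0$ on all other orbits. If $g\in G_n$, then $d(p,gp)=0$ for $p\notin G_n$, so $d$ is orbit data. We have $q\le_1r$ if and only if $\nu(q)\le\nu(r)$. Thus $T(d)/(x-1)T(d)$ is a noetherian uniserial module of infinite length, although its GK-dimension over $\kk$ is $0$. By Lemma~\ref{lem-basepoint} and Theorem~\ref{ithm-noeth}, $T(d)$ is a noetherian domain of GK-dimension $1$ and Krull dimension $2$.
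\end{example}

For the general case we label the points of an orbit by the elements of a poset.

\begin{lemma}\label{lem-label}
Let $\Gamma$ be a nonempty countable set and let $m\ge0$. There is a map $\phi:G\to\Gamma$ such that:

$(1)$ $\phi^{-1}(\gamma)$ is infinite for every $\gamma\in\Gamma$;

$(2)$ if $g\in G_n$, then $\phi(gp)=\phi(p)$ unless $n>m$ and $p\in G_n$.
\end{lemma}
\begin{proof}
Choose a sequence $\gamma_m,\gamma_{m+1},\dots$ in which each element of $\Gamma$ occurs infinitely often. Let $\phi$ take the value $\gamma_m$ on $G_m$, and the value $\gamma_j$ on $G_j\smallsetminus G_{j-1}$ for $j>m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-main}]
Choose ordinals $\alpha_1,\alpha_2,\dots$ with $\sup_m(\alpha_m+1)=\alpha$. For each $m\ge1$, let $P_{\alpha_m}$ be the poset of Proposition~\ref{prop-posets}, and let $\phi_m:G\to P_{\alpha_m}$ be given by Lemma~\ref{lem-label} for this $m$. Since $\lambda$ is not a root of unity, the orbits $G\lambda^m$ are distinct. For $g,h\in G$ define
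\[ d(g\lambda^m,h\lambda^m):=\#\bigl({\downarrow}\phi_m(g)\bigtriangleup{\downarrow}\phi_m(h)\bigr),\]
where $\bigtriangleup$ is the symmetric difference. Put $d:=0$ on all other orbits.

The first two conditions of Definition~\ref{def-data} are clear. If $g\in G_n$ and $d(p,gp)\ne0$, then $p$ lies in the finite set $\bigcup_{1\le m<n}G_n\lambda^m$, by Lemma~\ref{lem-label}(2). So $d$ is orbit data, and $d=d^{op}$. Let $T:=T(d)$. Points of an orbit with the same label are at distance zero, so $T$ is simple by Lemma~\ref{lem-label}(1) and Proposition~\ref{prop-simple}.

Fix $m$, and choose $p\in G\lambda^m$ whose label is the least element of $P_{\alpha_m}$. If $q,r\in Gp$ have labels $v,w$, then $d(p,q)=\#{\downarrow}v-1$ and $d(p,r)=\#{\downarrow}w-1$. Therefore
\[ q\le_pr\iff\#({\downarrow}v\bigtriangleup{\downarrow}w)=\#{\downarrow}w-\#{\downarrow}v\iff{\downarrow}v\subseteq{\downarrow}w\iff v\le w.\]
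As $\phi_m$ is surjective, $\sU(Gp,\le_p)\cong\sU(P_{\alpha_m})$. By Lemma~\ref{lem-basepoint}, for every $p'\in G\lambda^m$ the preorder $\le_{p'}$ is a well-quasi-order with $\delta_{p'}=\alpha_m$. On each remaining orbit there are only two up-sets, and the deviation is $0$. By Theorem~\ref{ithm-noeth}, $T$ is a noetherian domain with left and right Krull dimension $\alpha$.

For (1), take the first choice of $\kk$ in \eqref{fields}, which is algebraic over $\QQ$. For (2), take the second, which has transcendence degree $1$ over $K$. Proposition~\ref{prop-GK} gives the GK-dimension of $T$, and shows that GK-dimension is exact and integer valued on modules.

Finally, let $\alpha\ge2$. Then $\delta_p\ge1$ for some $p$, so $M:=T/(x-p)T$ has an infinite strictly descending chain of submodules. Both $M$ and the factors of this chain are nonzero torsion modules. By Proposition~\ref{prop-GK} they all have the same GK-dimension, so GK-dimension is not finitely partitive.
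\end{proof}

The GK-dimensions in Theorem~\ref{ithm-main} cannot be lowered, for the following well-known reasons.

\begin{proposition}\label{prop-sharp}
Let $A$ be a noetherian $K$-algebra. Then $\Kdim A\le\GKdim A$ in each of the following cases:

$(1)$ $\GKdim A<1$;

$(2)$ $K$ is algebraically closed, $A$ is a domain, and $\GKdim A<2$.
\end{proposition}
\begin{proof}
$(1)$ Here $A$ is algebraic over $K$, so regular elements in its prime factor rings are units. By Goldie's theorem these factor rings are artinian, and hence so is $A$.

$(2)$ By Bergman's gap theorem \cite[Chapter~2]{KL}, $\GKdim A\le1$. A finitely generated prime algebra of GK-dimension at most $1$ is a finite module over its center \cite{SSW}. By Tsen's theorem, every finitely generated subalgebra of $A$ is therefore commutative. So $A$ is a commutative domain, and its Krull dimension is at most its transcendence degree.
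\end{proof}

\section{Auslander regular algebras}\label{REGULAR}

A noetherian ring $T$ is {\em Auslander regular} if it has finite global dimension and satisfies the following condition on both sides: whenever $M$ is finitely generated and $L$ is a submodule of $\Ext^i_T(M,T)$, we have $\Ext^j_T(L,T)=0$ for $j<i$. To prove Theorem~\ref{ithm-regular}, we choose $d$ so that the modules supported on the orbit $G$ behave like graded modules over a polynomial ring.

Fix $n\ge2$. Let $B:=\kk[y_1,\dots,y_n]$ and $\pi:=y_1\cdots y_n$, and grade $B$ by
\[\Gamma:=\ZZ^n/\ZZ(1,\dots,1).\]
For $\gamma\in\Gamma$, let $y^\gamma$ be the unique monomial of degree $\gamma$ that is not divisible by $\pi$, so that $B_\gamma=\kk[\pi]y^\gamma$. Let $|\gamma|$ be the exponent of $y_n$ in $y^\gamma$. Comparing exponents of $y_n$ gives
\begin{equation}\label{monomials}
y^\gamma y^{\gamma'}=\pi^{|\gamma|+|\gamma'|-|\gamma+\gamma'|}\,y^{\gamma+\gamma'}.
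\end{equation}
Choose $\phi:G\to\Gamma$ as in Lemma~\ref{lem-label}. Put $d(p,q):=|\phi(q)-\phi(p)|$ for $p,q\in G$, and $d:=0$ on the other orbits. The exponent of $\pi$ in \eqref{monomials} is nonnegative, so $d$ is orbit data. For the rest of the paper $T:=T(d)$.

\begin{lemma}\label{lem-dimn}
The ring $T$ is a simple noetherian domain of left and right Krull dimension $n$.
\end{lemma}
\begin{proof}
Simplicity follows from Proposition~\ref{prop-simple}. For $p,q,r\in G$, equation \eqref{monomials} shows that $q\le_pr$ if and only if $y^{\phi(q)-\phi(p)}$ divides $y^{\phi(r)-\phi(p)}$. So $\sU(G,\le_p)$ is the lattice of monomial ideals of $B/\pi B$. It has the ascending chain condition and deviation at most $\Kdim B/\pi B=n-1$. It contains the lattice of monomial ideals of $\kk[y_1,\dots,y_{n-1}]$, which has deviation at least $n-1$, as one sees by induction using the chain $\{(y_1^i)\}_{i\ge0}$. Thus $\delta_p=n-1$. Passing to $d^{op}$ replaces $\phi$ by $-\phi$, so Theorem~\ref{ithm-noeth} gives the result on both sides.
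\end{proof}

For a torsion right $T$-module $M$ and $p\in G$, let $M_p$ be the generalized $p$-eigenspace of $x$. Let $\sG$ be the category of modules with $M=\bigoplus_{p\in G}M_p$. Let $\sH$ be the category of torsion modules with $M_p=0$ for all $p\in G$. By \eqref{relations}, the elements $t_g$ move the $C$-primary components of a torsion module along $G$-orbits. Hence every torsion module is uniquely the direct sum of a module in $\sG$ and a module in $\sH$.

Over an Ore domain, essential extensions of torsion modules are torsion. So $\sG$ and $\sH$ are closed under injective hulls, and $\Ext$ groups between their objects may be computed inside these categories. The same remarks apply to the corresponding categories $\sG'$ and $\sH'$ of left modules.

Call a $B$-module {\em $\pi$-torsion} if each element is killed by a power of $\pi$. By the Artin--Rees lemma, graded $\pi$-torsion modules are closed under graded injective hulls.

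\begin{lemma}\label{lem-equiv}
There are equivalences $F$ and $F'$ from the category of $\Gamma$-graded $\pi$-torsion $B$-modules to $\sG$ and $\sG'$, respectively, with
\[ F(N)_p=N_{\phi(p)},\qquad F'(N)_p=N_{-\phi(p)}.\]
\end{lemma}
\begin{proof}
For $M\in\sG$, let $\pi$ act on $M_p$ as $p^{-1}x-1$. Then $M_p$ is a torsion $\kk[[\pi]]$-module. The relation $t_gx=gxt_g$ shows that $t_g$ induces a $\kk[[\pi]]$-linear map $M_p\to M_{gp}$.

Given $p,q\in G$, put $g=p^{-1}q$ and define a unit of $\kk[[\pi]]$ by
\[ \epsilon_{pq}:=(u_pu_gu_q^{-1})\,\pi^{-d(p,q)}f_g\bigl(p(1+\pi)\bigr).\]
If $r=hq$ and $e:=d(p,q)+d(q,r)-d(p,r)$, then the definition of $c_{g,h}$ gives
\[ c_{g,h}\bigl(p(1+\pi)\bigr)=\epsilon_{pq}\epsilon_{qr}\epsilon_{pr}^{-1}\pi^e.\]
Define $\tau_{pq}:M_p\to M_q$ by $\tau_{pq}(m):=\epsilon_{pq}^{-1}\cdot mt_g$. The remaining relations in \eqref{relations} become
\begin{equation}\label{tau}
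\tau_{pp}=1,\qquad\tau_{qr}\circ\tau_{pq}=\pi^e\tau_{pr}.
\end{equation}
Conversely, since \eqref{relations} determines $T$, any family of torsion $\kk[[\pi]]$-modules $M_p$ with linear maps satisfying \eqref{tau} defines an object of $\sG$.

A graded $\pi$-torsion $B$-module is, in the same way, a family of torsion $\kk[[\pi]]$-modules $N_\gamma$ with linear maps $y^{\gamma'-\gamma}:N_\gamma\to N_{\gamma'}$ subject to \eqref{monomials} and $y^0=1$. So we may define $F$ by taking $\tau_{pq}$ to be multiplication by $y^{\phi(q)-\phi(p)}$. The map $\phi$ is surjective, and by \eqref{tau} the maps $\tau_{pq}$ with $\phi(p)=\phi(q)$ are mutually compatible isomorphisms. Restriction to one point in each fiber of $\phi$ is therefore a quasi-inverse to $F$.

For left modules, $\epsilon_{pq}^{-1}t_g$ gives maps $\tau'_{pq}:M_q\to M_p$ with $\tau'_{pq}\circ\tau'_{qr}=\pi^e\tau'_{pr}$. We define $F'$ by taking $\tau'_{pq}$ to be multiplication by $y^{\phi(q)-\phi(p)}$, and argue as before.
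\end{proof}

Equivalences preserve noetherian objects, so finitely generated modules correspond under $F$ and $F'$.

\begin{lemma}\label{lem-ext}
$(1)$ If $N$ is a finitely generated graded $\pi$-torsion $B$-module, then for all $i$ there are isomorphisms of $T$-modules
\[\Ext^i_T(FN,T)\cong F'\bigl(\Ext^i_B(N,B)\bigr),\qquad\Ext^i_T(F'N,T)\cong F\bigl(\Ext^i_B(N,B)\bigr).\]

$(2)$ If $M,L\in\sH$, then $\Ext^i_T(M,L)=0=\Ext^i_T(M,T)$ for $i\ge2$. The same holds for $\sH'$.
\end{lemma}
\begin{proof}
The division ring $Q$ is an injective torsion-free $T$-module. So if $M$ is torsion, then $\Hom_T(M,T)=0$ and
\begin{equation}\label{shift}
\Ext^{i+1}_T(M,T)\cong\Ext^i_T(M,Q/T)\qquad(i\ge0).
\end{equation}

$(1)$ Both sides vanish for $i=0$. Decompose $Q/T=\bigoplus_g(\kk(x)/Cf_g)u_g$ by partial fractions, using the local coordinate $\pi=p^{-1}x-1$ at $p\in G$. The summand of $Q/T$ in $\sG$, which is also its summand in $\sG'$, is
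\[ Y=\bigoplus_{p,q\in G}Y_{pq},\qquad Y_{pq}=\bigl(\kk((\pi))/\pi^{d(p,q)}\kk[[\pi]]\bigr)\,u_p^{-1}u_q .\]
On $Y_{pq}$ the element $x$ acts as $p(1+\pi)$ from the left and as $q(1+\pi)$ from the right. By the choice of the units $\epsilon$, the map $\tau_{qr}:Y_{pq}\to Y_{pr}$ is multiplication by $\pi^{d(q,r)}u_q^{-1}u_r$. Likewise $\tau'_{pq}:Y_{qr}\to Y_{pr}$ is multiplication by $\pi^{d(p,q)}u_p^{-1}u_q$.

Let $V:=B[\pi^{-1}]/B$, and identify $Y_{pq}$ with $V_{\phi(q)-\phi(p)}$ by
\[ \pi^{d(p,q)+j}u_p^{-1}u_q\longmapsto\pi^jy^{\phi(q)-\phi(p)}.\]
By \eqref{monomials}, the maps $\tau_{qr}$ and $\tau'_{pq}$ become multiplication by $y^{\phi(r)-\phi(q)}$ and $y^{\phi(q)-\phi(p)}$. Writing $V(\gamma)_{\gamma'}=V_{\gamma+\gamma'}$, we thus have
\[ Y_T\cong\bigoplus_{p\in G}F\bigl(V(-\phi(p))\bigr),\]
and the left module structure is obtained by applying $F$ to multiplication maps between the shifts of $V$. Since $FN$ is finitely generated, $\Ext^i_T(FN,-)$ commutes with direct sums. Therefore, as left modules,
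\[ \Ext^i_T(FN,Q/T)\cong\bigoplus_{p\in G}\Ext^i_B(N,V)_{-\phi(p)}=F'\bigl(\Ext^i_B(N,V)\bigr).\]
All groups $\Ext^i_B(N,B[\pi^{-1}])$ vanish, so $\Ext^i_B(N,V)\cong\Ext^{i+1}_B(N,B)$. Together with \eqref{shift}, this proves the first formula. The second follows in the same way from ${}_TY\cong\bigoplus_qF'(V(\phi(q)))$.

$(2)$ The rings $T$ and $S$ have the same localization at the Ore set generated by the elements $x-p$ with $p\in G$. Hence $\sH$ is also the category of torsion $S$-modules on which these elements act bijectively, and $\Ext$ groups within $\sH$ may be computed over $S$. As $S$ is hereditary, they vanish in degrees $\ge2$. Since $S/T\in\sG$, the modules $Q/T$ and $Q/S$ have the same summand in $\sH$. That summand is injective over $S$, so \eqref{shift} gives $\Ext^i_T(M,T)=0$ for $i\ge2$. The proof on the left is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-regular}]
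By Lemma~\ref{lem-dimn} and Proposition~\ref{prop-GK}, for the two fields in \eqref{fields} the ring $T$ has all the properties listed in Theorem~\ref{ithm-main}. Finite partitivity fails, as before, because $T/(x-1)T$ is not artinian. It remains to prove the homological statements. We work on the right; the argument on the left is identical.

The category of graded $B$-modules has global dimension $n$. So by Lemmas~\ref{lem-equiv} and~\ref{lem-ext}(2), $\Ext^i_T$ vanishes on pairs of torsion modules for $i>n$. A torsion-free module embeds in a $Q$-vector space with torsion cokernel. It follows that every torsion module has projective dimension at most $n+1$. Every cyclic module is torsion or free, so $T$ has finite global dimension.

The projective dimension of a nonzero finitely generated module $M$ is then the largest $i$ with $\Ext^i_T(M,T)\ne0$. By Lemma~\ref{lem-ext}, this is at most $n$ when $M$ is torsion, and it equals $n$ for $M=F(B/(y_1,\dots,y_n))$. Thus $T$ has global dimension $n$.

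Now let $M$ be finitely generated, and let $L$ be a submodule of $\Ext^i_T(M,T)$. If $i=0$ there is nothing to prove. If $i=1$, then $L$ is torsion, since
\[ Q\otimes_T\Ext^1_T(M,T)\cong\Ext^1_T(M,Q)=0;\]
hence $\Hom_T(L,T)=0$.

Let $i\ge2$. Write $\mathcal C_i$ for the class of left modules isomorphic to some $F'(N)$, where $N$ is a finitely generated graded $\pi$-torsion module whose support has codimension at least $i$. This class is closed under submodules, quotients and extensions. Since $B$ is Cohen--Macaulay, Lemma~\ref{lem-ext}(1) shows that $\Ext^j_T(-,T)$ vanishes on $\mathcal C_i$ for $j<i$. It therefore suffices to prove that $\Ext^i_T(M,T)\in\mathcal C_i$.

If $M$ is torsion, this follows from Lemma~\ref{lem-ext}, because $\Ext^i_B(N,B)$ is supported in codimension at least $i$. In general, let $M'$ be the torsion submodule of $M$. As $T$ is a left and right Ore domain, $M/M'$ embeds in a finitely generated free module with torsion cokernel $M''$. We obtain an exact sequence
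\[ \Ext^{i+1}_T(M'',T)\longrightarrow\Ext^i_T(M,T)\longrightarrow\Ext^i_T(M',T).\]
Its outer terms lie in $\mathcal C_i$, so the middle term does too.
\end{proof}

\end{document}
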